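\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sumchi}{\sideset{}{^*}\sum_{\chi\bmod q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Low-lying zeros of even and odd Maass form $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26 (primary), 11M41, 11F72 (secondary)}
\keywords{Low-lying zeros, one-level density, Maass form, Kuznetsov trace formula, large sieve}

\begin{abstract}
Alpoge and Miller showed that the one-level density of level 1 Maass forms is orthogonal for Fourier support in $(-\eta,\eta)$ with $\eta=2-\frac{2}{2M+1}$, using special analytic weights that vanish to order $2M\ge8$ at the origin. We obtain $\eta=2-\frac{4}{25M+27}$ for all smooth weights vanishing to order $2M\geq2$, and $\eta=50/27$ for all weights of bounded variation, including sharp cutoffs. Using the recent zero-free half-plane for Dirichlet $L$-functions, we also separate the even and odd forms. They have symmetry types $\mathrm{SO(even)}$ and $\mathrm{SO(odd)}$, with $\eta=36/19$ for the first class of weights and $\eta=50/27$ for the second. Under the Riemann Hypothesis for Dirichlet $L$-functions we reach $\eta=2$ for all three families and all these weights. Nothing is assumed about the zeros of the Maass form $L$-functions.
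\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Katz and Sarnak \cite{KS} predict that the zeros near the central point in a family of $L$-functions behave like the eigenvalues near $1$ in a classical compact group. The prediction is usually tested with the following statistic.

\begin{defn}
Let $\phi$ be an even Schwartz function such that $\widehat\phi(\xi)=\int_\R\phi(x)e^{-2\pi ix\xi}dx$ has compact support. If $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,u)$, with $\gamma$ possibly complex, the \textbf{one-level density} is
\[
D_1(u;\phi,R):=\sum_\gamma\phi\Big(\frac{\gamma\log R}{2\pi}\Big).
\]
\end{defn}

For the three orthogonal types the predicted averages are
\begin{equation}\label{predictions}
\begin{aligned}
\textstyle\int\phi\,W_{1,\mathrm O}&=\widehat\phi(0)+\tfrac12\phi(0),\\
\textstyle\int\phi\,W_{1,\mathrm{SO(even)}}&=\widehat\phi(0)+\tfrac12\phi(0)-\textstyle\int_1^\infty\widehat\phi,\\
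\textstyle\int\phi\,W_{1,\mathrm{SO(odd)}}&=\widehat\phi(0)+\tfrac12\phi(0)+\textstyle\int_1^\infty\widehat\phi.
\end{aligned}
\end{equation}
Iwaniec, Luo and Sarnak \cite{ILS} verified all three for holomorphic forms and support in $(-2,2)$, under GRH. For level 1 Maass forms, Alpoge and Miller \cite{AM} obtained the first unconditionally for support in $(-\eta,\eta)$ with $\eta=2-\frac2{2M+1}$. Their weights vanish to order $2M\ge8$ at the origin and must be analytic, which excludes sharp cutoffs, and they do not separate the two parities. Qi \cite{Qi} separates the parities in short spectral windows, chiefly at the special point $\frac12+it_u$, and passes $(-1,1)$ under the Riemann Hypothesis for Dirichlet $L$-functions. Unconditional results in the level aspect are in \cite{DFS,C1,C2}.

We improve the theorem of \cite{AM} in three ways: the support is larger for each weight, the weight may be discontinuous, and the family may be split by parity.

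\subsection{Background and notation}

Let $\MM_1$ be an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. A form $u\in\MM_1$ has Laplace eigenvalue $\frac14+t_u^2$ with $t_u>1$, Hecke eigenvalues $\lambda_u(n)$, and first Fourier coefficient $\rho_u(1)$. Its parity $\varepsilon_u=\pm1$ is the root number of $L(s,u)$. Put $\MM_1^\pm=\{u:\varepsilon_u=\pm1\}$. As in \cite{AM}, forms are counted with the harmonic weight $\omega_u=|\rho_u(1)|^2/\cosh\pi t_u$. It satisfies $\sum_{t_u\le Z}\omega_u\ll Z^2$.

The real parameter $T$ tends to infinity, and $\LL=\log T$, $\LL_2=\log\log T$. The number $\eps>0$ is small and fixed. The constant in the exponent of $T^{O(\eps)}$ is independent of $\eps$. The positive constants $\delta$ and $B$ may depend on $\eps$ and change from line to line. \emph{Negligible} means $O_A(T^{-A})$ for every $A$.

A \emph{bump} is a smooth function supported in $[\frac12,2]$ with $j$th derivative $O_j(1)$. Dyadic decompositions use a fixed bump $V\ge0$ with $\sum_jV(x/2^j)=1$. A tilde denotes the Mellin transform, a star restricts a sum to primitive characters, $d(n)$ is the divisor function, and $x_+=\max(x,0)$.

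\subsection{Main result}

A \emph{weight} is a function $H\ge0$ on $(0,\infty)$ with $\int H>0$ of the form $H(x)=\nu([x,\infty))$, where $\nu$ is a signed measure and $\int(1+x)^Ad|\nu|<\infty$ for all $A$. The characteristic functions of $(0,1]$ and $(1,2]$ are weights. A weight is \emph{smooth of order $M$} if it extends to an even Schwartz function with a zero of order at least $2M$ at $0$. The weights $xh(ix)/\sinh\pi x$ of \cite{AM} are smooth of order $M\ge4$. For $\mathcal F\subset\MM_1$ set
\[
\mathcal D_1(\mathcal F;\phi,T):=\frac{\sum_{u\in\mathcal F}\omega_uH(t_u/T)D_1(u;\phi,T^2)}{\sum_{u\in\mathcal F}\omega_uH(t_u/T)}.
\]

To separate the parities we use the following result from a recent preprint.

\begin{thm}[OpenAI {\cite[Theorem 1.1]{OAI}}]\label{qrh}
No Dirichlet $L$-function vanishes in the half-plane $\Re s>7/8$.
\end{thm}

\begin{thm}\label{main}
Let $H$ be a weight and let $\operatorname{supp}\widehat\phi\subset(-\eta,\eta)$. Let $G=\mathrm O$, $\mathrm{SO(even)}$, $\mathrm{SO(odd)}$ for $\mathcal F=\MM_1$, $\MM_1^+$, $\MM_1^-$ respectively. Then, for some constant $B$,
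\[
\mathcal D_1(\mathcal F;\phi,T)=\int_\R\phi(x)W_{1,G}(x)\,dx+O\Big(\frac{(\log\log T)^B}{\log T}\Big)
\]
in each of the following cases.
\begin{enumerate}
\item $H$ is smooth of order $M\ge1$, and
\[
\eta=2-\frac4{25M+27}\quad\text{for }\MM_1,\qquad\qquad\eta=\frac{36}{19}\quad\text{for }\MM_1^\pm.
\]
\item $H$ is any weight, $\mathcal F$ is any of the three families, and $\eta=50/27$.
\item The Riemann Hypothesis holds for Dirichlet $L$-functions, $H$ is any weight, $\mathcal F$ is any of the three families, and $\eta=2$.
\end{enumerate}
The assertions about $\MM_1$ do not use Theorem \ref{qrh}.
\end{thm}

For $M=4$, part (1) raises $16/9=1.777\ldots$ to $250/127=1.968\ldots$. Both $36/19=1.894\ldots$ and $50/27=1.851\ldots$ also exceed $16/9$.

For smooth weights, part (3) is the direct analogue of \cite{ILS}. Its new content is the case of discontinuous weights. Since $L(s,u)$ may have zeros off the critical line, $D_1$ has no positivity, and a sharp cutoff cannot be squeezed between smooth ones. It is reported in \cite{C2} that a proof of the Riemann Hypothesis for Dirichlet $L$-functions was announced in an unpublished note in November 2026. We have not seen that proof and keep the statement as a hypothesis. If it is confirmed, part (3) becomes unconditional and contains parts (1) and (2).

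Without that hypothesis we fall short of $\eta=2$. The obstructions are products of five, or nine, Dirichlet polynomials of equal length. We prove nothing beyond $2$, and for sharp cutoffs this would need new information about individual forms. Indeed, take $H=\mathbf 1_{(0,1]}$ and let $T$ cross a spectral parameter. The density conjecture would then give $\sum_{t_u=T}\omega_u\PP_u=o(T^2\LL)$ for the prime sum $\PP_u$ of \eqref{defP}, whose trivial size is about $T^\eta$. For $\eta>2$ this is a power saving in the prime number theorem for a single eigenspace.

\subsection{Outline of proof}

The explicit formula and the two Kuznetsov formulas lead to sums of Kloosterman sums over primes. As in \cite{ILS} we expand these in Dirichlet characters, and the principal character produces $\int_1^\infty\widehat\phi$. A sharp cutoff is first smoothed over a window of length about $T^{1/3}$. This is short enough for the spectral large sieve to control the forms in the window whenever $\eta<2$, and long enough for the Bessel transforms to stay simple.

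The other characters are treated with large value estimates. Applying zero-density estimates or Heath-Brown's identity after the trace formula is an idea of \cite{DFS,C1}. For the separate parities there is a further difficulty: the Type II estimate is as large as the contribution of the principal character at one scale. However, the principal character contributes at $\asymp\log T$ scales, while a non-real character effectively contributes at only $O(\log\log T)$ of them. It is therefore enough to have a Type II estimate that loses no power of $\log T$, and this is Proposition \ref{logfree}.

\section{Reducing to smooth blocks}

As $\widehat\phi$ has compact support, we may take $\eta$ strictly smaller than the value in Theorem \ref{main}. We then choose $\eps$ small in terms of $\eta$ and $M$. Put
\begin{equation}\label{defP}
P=T^{2\eta},\qquad\Phi(n)=\widehat\phi\Big(\frac{\log n}{2\LL}\Big),\qquad\PP_u=\sum_{n\le P}\frac{\Lambda(n)\lambda_u(n)}{\sqrt n}\Phi(n).
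\end{equation}

\begin{lem}[Explicit formula]\label{explicit}
We have
\[
D_1(u;\phi,T^2)=\widehat\phi(0)+\frac{\phi(0)}2-\frac{\PP_u}\LL+O\Big(\frac{1+|\log(t_u/T)|}\LL\Big).
\]
\end{lem}

\begin{proof}
Apply \cite[Proposition 2.1]{RS}. By Stirling's formula the gamma factors give $\widehat\phi(0)\LL^{-1}\log t_u+O(\LL^{-1})$. The sum of the $k$th powers of the Satake parameters at $p$ is $\lambda_u(p^k)-\lambda_u(p^{k-2})$, the second term being absent for $k=1$. The first term gives $-\PP_u/\LL$. The second gives $\phi(0)/2+O(\LL^{-1})$ for $k=2$ by Mertens' estimate. It gives $O(\LL^{-1})$ for $k\ge3$, because $|\lambda_u(n)|\le d(n)n^{7/64}$ \cite{Ki}.
\end{proof}

For a function $h$ define
\[
\Omega^+(h)=\sum_u\omega_uh(t_u),\qquad\Sigma^+(h)=\sum_u\omega_uh(t_u)\PP_u,\qquad I(h)=\frac2{\pi^2}\int_0^\infty th(t)\,dt.
\]
Define $\Omega^-$ and $\Sigma^-$ by inserting the factor $\varepsilon_u$.

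\begin{lem}\label{target}
Let $h_T(t)=H(t/T)$. Then
\begin{enumerate}
\item $\Omega^+(h_T)=I(h_T)+O(T^{2-\delta})$ and $\Omega^-(h_T)\ll T^{2-\delta}$;
\item $\Sigma^+(h_T)\ll T^{2-\delta}$ in the ranges stated for $\MM_1$ in Theorem \ref{main};
\item $\Sigma^-(h_T)=I(h_T)\LL\int_1^\infty\widehat\phi+O(T^2\LL_2^B)$ in the ranges stated for $\MM_1^\pm$.
\end{enumerate}
\end{lem}

We prove this by cutting $h_T$ into functions of the following kind.

\begin{defn}
Let $T^{2\eps}\le X\le T^{1+2\eps}$ and $X^{1/3}T^\eps\le\Delta\le X$. An \textbf{$(X,\Delta)$-block} is a smooth even real function $h$, supported in $X/2\le|t|\le2X$, with $\|h^{(j)}\|_1\ll_j\Delta^{1-j}$ for all $j\ge1$.
\end{defn}

\begin{prop}\label{blocks}
Let $\eta<2$ and let $h$ be an $(X,\Delta)$-block.
\begin{enumerate}
\item $\Omega^+(h)=I(h)+O(X\LL^2)$ and $\Omega^-(h)\ll X\LL^2$.
\item $\Sigma^+(h)\ll T^{2-\delta}+T^{O(\eps)}P^{27/50}$. The last term may be omitted if $X\Delta\ge T^\eps\sqrt P$.
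\item We have
\[
\Sigma^-(h)-I(h)\LL\int_1^\infty\widehat\phi\ \ll\ X^2\big(\LL_2^B+|\log(X/T)|\big)+T^{2-\delta}+T^{O(\eps)}P^{27/50}.
\]
If $\Delta=X$, the exponent $27/50$ here may be replaced by $19/36$.
\end{enumerate}
Under the Riemann Hypothesis for Dirichlet $L$-functions, $27/50$ may be replaced by $1/2$ in (2) and (3).
\end{prop}

This is proved in Section \ref{final}. For the forms near a discontinuity we use the spectral large sieve \cite[Theorem 1.1]{Ju}: for $1\le\Delta\le Z$,
\begin{equation}\label{jutila}
\sum_{Z\le t_u\le Z+\Delta}\omega_u\Big|\sum_{n\le N}c_n\lambda_u(n)\Big|^2\ll(Z\Delta+N)(ZN)^\eps\sum_{n\le N}|c_n|^2.
\end{equation}

\begin{lem}\label{window}
If $\eta<2$, $T^{2\eps}\le Z\le T^{1+\eps}$ and $\Delta=Z^{1/3}T^\eps$, then
\[
\sum_{Z\le t_u\le Z+\Delta}\omega_u(1+|\PP_u|)\ll T^{O(\eps)}\big(T^{11/6}+T^{2(1+\eta)/3}\big)\ll T^{2-\delta}.
\]
\end{lem}

\begin{proof}
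Put $Q=T^{4/3}$. The total mass of the window is $\ll QT^{O(\eps)}$ by \eqref{jutila}. Consider the part $n\asymp N$ of $\PP_u$. Apply Vaughan's identity with both parameters $N^{1/3}$, decompose dyadically, and separate the variables by Mellin inversion. This leaves sums
\[
\sum_{m\asymp N_1}\sum_{n\asymp N_2}\alpha_m\beta_n\frac{\lambda_u(mn)}{\sqrt{mn}},\qquad N_1N_2\asymp N,\qquad\alpha_m,\beta_n\ll T^{o(1)},
\]
of two kinds. In the first, $N_1,N_2\ll N^{2/3}$. In the second, $N_1\ll N^{1/3}$, and $\beta_n$ is $n^{i\xi}V(n/N_2)$ or $n^{i\xi}V(n/N_2)\log n$ with $|\xi|\le T^\eps$.

By the Hecke relations each sum equals $\sum_e\mu(e)e^{-1}A_e(u)B_e(u)$, where $A_e(u)=\sum_m\alpha_{em}\lambda_u(m)m^{-1/2}$ and $B_e$ is defined likewise. For the first kind, Cauchy--Schwarz and \eqref{jutila} give $T^{O(\eps)}(Q+Q^{1/2}N^{1/3}+N^{1/2})$. For the second, Mellin inversion and the convexity bound $L(\frac12+it,u)\ll(t_u+|t|)^{1/2+\eps}$ give $B_e(u)\ll T^{1/2+O(\eps)}$. Also $\sum\omega_u|A_e(u)|\ll QT^{O(\eps)}$ over the window, because $N_1\ll Q$. The lemma follows since $N\ll T^{2\eta}$.
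\end{proof}

\begin{proof}[Proof of Lemma \ref{target}, assuming Proposition \ref{blocks}]
By \eqref{jutila} the forms with $t_u\le4T^{2\eps}$ contribute $O(T^{\eta+O(\eps)})$ in absolute value, so we may ignore them.

Suppose first that $H$ is smooth of order $M$. The dyadic part $h_T(t)V(|t|/X)$ is negligible for $X>T^{1+\eps}$. Otherwise it is $\min((X/T)^{2M},(X/T)^{-3})$ times an $(X,X)$-block. Summing over $X$ gives (1), and gives (3) when $19\eta/18<2$. It also gives
\[
\Sigma^+(h_T)\ll T^{2-\delta}+T^{O(\eps)}\big(\sqrt P/T^2\big)^MP^{27/50}.
\]
This is acceptable when $\eta(M+\frac{27}{25})<2M+2$, that is, when $\eta<2-\frac4{25M+27}$.

For a general weight, $h_T=\int\mathbf 1_{[0,xT]}\,d\nu(x)$, and the range $x>T^\eps$ is negligible. Let $Z=xT\ge T^{2\eps}$. By Lemma \ref{window} we may replace $\mathbf 1_{[0,Z]}$ by a function that decreases smoothly from $1$ to $0$ on $[Z,Z+Z^{1/3}T^\eps]$. Its dyadic parts are $(X,X^{1/3}T^\eps)$-blocks with $X\ll Z$. Now sum Proposition \ref{blocks} over $X$ and integrate against $\nu$, using $\int x^2(1+|\log x|)\,d|\nu|<\infty$. This proves the lemma when $27\eta/25<2$, and for all $\eta<2$ under the Riemann Hypothesis for Dirichlet $L$-functions.
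\end{proof}

\section{Estimating the Bessel transforms}

We use the following form of the trace formula \cite[Theorems 2.2 and 2.4]{Mo}. Write $d_{it}(n)=\sum_{ab=n}(a/b)^{it}$.

\begin{thm}[Kuznetsov trace formula]\label{kuznetsov}
Let $h$ be even, holomorphic and rapidly decaying in $|\Im t|\le1$. Put $\varepsilon_u^+=1$ and $\varepsilon_u^-=\varepsilon_u$. For $n\ge1$,
\begin{multline*}
\sum_u\varepsilon_u^\pm\omega_uh(t_u)\lambda_u(n)+\frac1\pi\int_\R\frac{d_{it}(n)h(t)}{|\zeta(1+2it)|^2}dt\\
=\frac{\delta_{1,\pm n}}{\pi^2}\int_\R th(t)\tanh(\pi t)\,dt+\sum_{c\ge1}\frac{S(1,\pm n;c)}c\BB^\pm\Big(\frac{4\pi\sqrt n}c\Big),
\end{multline*}
where
\[
\BB^+(x)=\frac{2i}\pi\int_\R J_{2it}(x)\frac{th(t)}{\cosh\pi t}dt,\qquad\BB^-(x)=\frac4{\pi^2}\int_\R K_{2it}(x)\,th(t)\sinh(\pi t)\,dt.
\]
\end{thm}

For an even Schwartz function $h$, put $F(t)=th(t)\tanh\pi t$ and $g(\xi)=\int_\R F(t)e^{2it\xi}dt$. The Mehler--Sonine integrals \cite[\S\S6.21--6.22]{Wa} give
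\begin{equation}\label{mehler}
\BB^+(x)=\frac2{\pi^2}\int_\R\cos(x\cosh\xi)g(\xi)\,d\xi,\qquad\BB^-(x)=\frac2{\pi^2}\int_\R e^{ix\sinh\xi}g(\xi)\,d\xi.
\end{equation}
The interchange of integrals is justified because the truncated $\xi$-integrals are $O_x(1+|t|)$. From now on $h$ is an $(X,\Delta)$-block, so that
\begin{equation}\label{gbound}
\|F^{(j)}\|_1\ll X\Delta^{1-j}\quad(j\ge1),\qquad g(\xi)\ll_AX^2(1+\Delta|\xi|)^{-A}.
\end{equation}

\begin{lem}\label{kuzblock}
For a block $h$ and $n\le T^4$, Theorem \ref{kuznetsov} holds with the sum restricted to $c\le T^{100}$ and with an error $O(T^{-10})$.
\end{lem}

\begin{proof}
Apply the theorem to $h*k$, where $\widehat k$ is smooth, even, compactly supported and equal to $1$ near $0$. Note that $\BB^-$ is given by the formula for $\BB^+$ with $I_{2it}$ in place of $J_{2it}$. Moving the contour to $\Im t=-3/8$ shows that both transforms of $h*k$ are $O(X^2x^{3/4})$ for $x\le1$. Weil's bound then disposes of $c>T^{100}$. Every Schwartz seminorm of $h*k-h$ is negligible, so by \eqref{mehler} we may replace $h*k$ by $h$ in all the remaining terms.
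\end{proof}

\begin{prop}\label{Bplus}
$\BB^+(x)$ is negligible for $x\le X\Delta T^{-\eps/2}$. If $\frac12X\Delta T^{-\eps/2}\le Y\le T^3$, there is a function $m_Y\ll1$ such that, up to a negligible error,
\[
\BB^+(x)=\int_{|\tau|\le4Y}m_Y(\tau)x^{-i\tau}d\tau\qquad(Y/\sqrt2\le x\le\sqrt2\,Y).
\]
\end{prop}

\begin{prop}\label{Bminus}
For all $x>0$ we have $\BB^-(x)=4\pi w(x)/x+O(T^{-200})$, where $w$ is supported in $[X,4X]$ and
\[
\|w^{(j)}\|_1\ll_jX^2\Delta^{1-j}\quad(j\ge1),\qquad\widetilde w(0)=\tfrac12I(h)+O(X^2T^{-\eps}).
\]
\end{prop}

In both proofs, \eqref{gbound} allows us to cut off \eqref{mehler} smoothly at $|\xi|\ll\xi_0:=T^{\eps/4}/\Delta$. The error is negligible uniformly in $x$.

\subsection{Bounding the same-sign transform}

\begin{proof}[Proof of Proposition \ref{Bplus}]
Let $W$ be the truncated integral, and insert the definition of $g$. If $x\le X\Delta T^{-\eps/2}$, the phases $2t\xi\pm x\cosh\xi$ have derivative of size $\asymp X$. Each integration by parts in $\xi$ then saves $X\xi_0\ge T^{\eps/4}$, which proves the first claim.

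Let $V_0$ be a bump equal to $1$ on $[1/\sqrt2,\sqrt2]$, and put
\[
m_Y(\tau)=\frac1{2\pi}\int_0^\infty W(x)V_0(x/Y)x^{i\tau-1}dx.
\]
Integration by parts in $x$ gives $m_Y(\tau)\ll_AT^{-A}(1+|\tau|)^{-2}$ unless $Y/4\le|\tau|\le4Y$. By Mellin inversion it remains to show that $m_Y\ll1$ in this range, and for that we may replace $W$ by $\BB^+$.

The Mellin transform of $\cos x$ is $\Gamma(s)\cos\frac{\pi s}2$, and
\[
\int_\R e^{2it\xi}(\cosh\xi)^{-s}d\xi=2^{s-1}\frac{\Gamma(\frac s2+it)\Gamma(\frac s2-it)}{\Gamma(s)}.
\]
So with $G_s(t)=\cos(\frac{\pi s}2)\Gamma(\frac s2+it)\Gamma(\frac s2-it)$, Parseval's formula gives
\[
m_Y(\tau)\ll T^{-1}+Y^{-1/2}\int_{\Re s=1/2}|\widetilde V_0(i\tau-s)|\,\Big|\int_\R F(t)G_s(t)\,dt\Big|\,|ds|.
\]
The inner integral is always $O(\|g\|_1)$, so only $|\Im s|\asymp Y$ matters. Note that $Y\ge X^{4/3}$. For such $s$ and $|t|\asymp X$, Stirling's formula gives $G_s(t)\ll Y^{-1/2}$. It also shows that
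\[
\ell(t):=\frac{G_s'}{G_s}(t)=-\int_{-t}^t\Big(\frac{\Gamma'}\Gamma\Big)'\Big(\frac s2+iv\Big)dv
\]
satisfies $|\ell(t)|\asymp X/Y$ and $\ell'(t)\ll1/Y$. Hence $\int FG_s=-\int(F/\ell)'G_s\ll Y^{1/2}$, as required.
\end{proof}

\subsection{Expanding the opposite-sign transform}

\begin{proof}[Proof of Proposition \ref{Bminus}]
For $x\ge5X$ the phase $x\sinh\xi+2t\xi$ has derivative $\asymp x$, so $\BB^-(x)$ is negligible as before. For $x\le5X$ the function $e^{ix(\sinh\xi-\xi)}$ is bounded on $\R$ and on the disc $|\xi|\le2X^{-1/3}$. Therefore
\[
e^{ix(\sinh\xi-\xi)}=\sum_{k<K}p_k(x)\xi^k+O_K\big((X^{1/3}|\xi|)^K\big)\qquad(\xi\in\R),
\]
where $p_0=1$ and $p_k$ is a polynomial of degree at most $k/3$. For large $K$ the remainder contributes $O(T^{-200})$, by \eqref{gbound} and $X^{1/3}/\Delta\le T^{-\eps}$. Since $\int e^{ix\xi}g(\xi)d\xi=\pi F(x/2)$, we may take
\[
w(x)=\frac x{2\pi^2}\sum_{k<K}p_k(x)\Big(-i\frac d{dx}\Big)^kF(x/2).
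\]
For $j\ge1$, the $j$th derivative of the $k$th term has $L^1$ norm $\ll X^2\Delta^{1-j}T^{-k\eps}$. The term $k=0$ contributes $\pi^{-2}\int_0^\infty F$ to $\widetilde w(0)$, and this is $\frac12I(h)$ up to a negligible error.
\end{proof}

\section{Averaging character sums over primes}

For a bump $V$ put
\[
\PP_N(t,\chi)=\sum_n\frac{\Lambda(n)\chi(n)}{n^{1/2+it}}V\Big(\frac nN\Big),\qquad\II(C,U,N)=\sum_{q\le C}\ \sumchi\int_{-U}^U|\PP_N(t,\chi)|\,dt.
\]
This section proves the following two propositions. Only the second uses Theorem \ref{qrh}.

\begin{prop}\label{means}
For $1\le C,U,N\le T^4$ we have
\begin{enumerate}
\item $\II(C,U,N)\ll T^{o(1)}(N^{1/2}+C^2UN^{1/16})$;
\item $\II(C,U,N)\ll T^{o(1)}(N^{1/2}+UN^{12/25}+C^2UN^{1/25})$;
\item $\II(C,U,N)\ll T^{o(1)}CN^{27/50}$ if $CU\ll\sqrt N$.
\end{enumerate}
\end{prop}

\begin{prop}\label{logfree}
Fix $f\in C_c^\infty(\R)$, and suppose that the terms of
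\[
D(t,\chi)=\sum_n\frac{\Lambda(n)\chi(n)}{n^{1+it}}f\Big(\frac{\log n}{2\LL}\Big)
\]
are restricted by the support of $f$ to $N_0\le n\le T^4$, where $N_0\geq1$. Then for $C\le T^3$,
\[
\sum_{1<q\le C}\ \sumchi\int_{|t|\le T^\eps}|D(t,\chi)|\,dt\ll\LL_2^B+T^{O(\eps)}C^2N_0^{-17/36}.
\]
\end{prop}

Part (1) of Proposition \ref{means} is weaker than a theorem of Choi and Kumchev \cite{CK}, who have $1/20$ for $1/16$; we record it because it comes at no extra cost. The proof of part (3) is close to that of Maynard, Pandey and Radziwi\l\l\ \cite{MPR}, who treat a single modulus. In that setting Wang and Li \cite{WL} note the same exponent for the critical product of five factors and improve on it slightly. The use of the eighth moment for varying moduli goes back to Heath-Brown \cite{HB1}.

\subsection{Decomposing the von Mangoldt function}

We use a variant of Heath-Brown's identity \cite{HB2} whose factors are almost free of small primes. Put $y=T^\eps$ and $z=T^{1/\LL_2^2}$. Let $n^\flat$ be the largest divisor of $n$ composed of primes $p\le z$. The set
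\[
\mathcal N=\{n>y:\ n^\flat=1\text{ or }n^\flat>y\}
\]
is closed under multiplication. Let $\varrho(e)=\mu(e)$ if $e^\flat\le y$ and $e/e^\flat\le y$, and let $\varrho(e)=0$ otherwise. Then
\[
\Theta(n):=(1*\varrho)(n)=\Big(\sum_{e\mid n^\flat,\ e\le y}\mu(e)\Big)\Big(\sum_{e\mid n/n^\flat,\ e\le y}\mu(e)\Big)
\]
is supported on $\{1\}\cup\mathcal N$, and $\Theta(1)=1$. Put $\Lambda_y=\Lambda\mathbf 1_{n>y}$, $a=\Lambda_y*\Theta$ and $b=\mathbf 1_{n=1}-\Theta$. Both $a$ and $b$ are supported on $\mathcal N$, with $|a(n)|\le d(n)\log n$ and $|b(n)|\le d(n)$. Inverting $\Theta$ gives
\begin{equation}\label{identity}
\Lambda_y=\sum_{k\ge1}a*b^{*(k-1)}.
\end{equation}
Only $k\le5/\eps$ occurs at integers $n\le T^5$.

A \emph{piece} of length $K\ge y/2$ is a sum $\sum_n\alpha(n)\chi(n)V(n/K)n^{-1/2-it}$, where $\alpha\in\{a,b\}$ and $V$ is a bump. We have $a=\log*\varrho-1*\varrho*(\Lambda-\Lambda_y)$, and $\varrho$ is supported in $[1,y^2]$. So a piece is a linear combination, with coefficients of total size $T^{O(\eps)}$, of smooth sums $\sum_m\chi(m)V_1(m/K_1)m^{-1/2-it}$ with $K_1\le K$. By Mellin inversion each of these is an integral of $L(\frac12+it+i\xi,\chi)$ against a rapidly decaying function of $\xi$. For $q=1$ there is also a polar term, which is negligible when $|t|\ge T^\eps$.

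We need three standard estimates, in which all parameters are $T^{O(1)}$. The first is the hybrid large sieve \cite{Ga}:
\begin{equation}\label{hybrid}
\sum_{q\le C}\ \sumchi\int_{-U}^U\Big|\sum_nc_n\chi(n)n^{-it}\Big|^2dt\ll\sum_n(n+C^2U)|c_n|^2.
\end{equation}
With the approximate functional equations for $L^2$ and $L^4$, it gives the classical bounds $T^{o(1)}C^2U$ and $T^{o(1)}C^2U^2$ for the fourth and eighth moments of $L(\frac12+it,\chi)$ over the same range.

For the other two, suppose that $c_n\ll T^{o(1)}n^{-1/2}$ and that $|\sum_{n\asymp K}c_n\chi(n)n^{-it}|\ge Y$ at $R$ pairs $(\chi,t)$ in this range, the ordinates being $1$-separated for each $\chi$. Huxley's theorem \cite[Theorem 9.18]{IK} states that
\begin{equation}\label{huxley}
R\ll T^{o(1)}\big(KY^{-2}+C^2UKY^{-6}\big).
\end{equation}
The theorem of Guth and Maynard \cite[Theorem 1.1]{GM}, applied to each $\chi$ separately, gives
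\begin{equation}\label{guthmaynard}
R\ll T^{o(1)}C^2\big(KY^{-2}+K^{8/5}Y^{-4}+UK^{2/5}Y^{-4}\big).
\end{equation}

\subsection{Bounding products of three factors}

Let $F_3$ be a piece, and let $F_1,F_2$ be possibly empty products of boundedly many pieces. Write their lengths as $N^{\ell_1},N^{\ell_2},N^{\ell_3}$, where $\ell_1+\ell_2+\ell_3=1$ and $\ell_2\le\ell_1$. Put $U=N^\theta$ and $C^2U=N^\kappa$. We want to bound $\sum_{q\le C}\sum_\chi^*\int_{-U}^U|F_1F_2F_3|\,dt$.

The range $q=1$, $|t|\le T^\eps$ contributes $\ll T^{O(\eps)}N^{1/2}$, and we set it aside. We also discard the points where some $|F_i|<T^{-100}$. What remains splits into $O(\LL^3)$ sets on which $|F_i|\asymp N^{v_i}$ for each $i$. Fix one of them, of measure $N^{\kappa-x}$. Its contribution is $\asymp N^{\kappa+E}$, where
\[
E=v_1+v_2+v_3-x.
\]
In this subsection inequalities between exponents hold up to an additive $O(\eps\LL/\log N)$. We suppress this error, at the cost of a factor $T^{O(\eps)}$.

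Suppose a product of pieces has length $N^\ell$ and size $N^v$ on our set. Then \eqref{hybrid}, \eqref{huxley} and \eqref{guthmaynard} give respectively
\begin{align}
v&\le\tfrac12x+\tfrac12(\ell-\kappa)_+,\label{MV}\\
v&\le\max\big(\tfrac12(x+\ell-\kappa),\ \tfrac16(x+\ell)\big),\label{HU}\\
v&\le\max\big(\tfrac12(x+\ell-\theta),\ \tfrac14(x+\psi(\ell))\big),\label{GM}
\end{align}
where $\psi(\ell)=\max(\frac25\ell,\frac85\ell-\theta)$. The fourth and eighth moments give
\begin{equation}\label{MO}
v_3\le\min\big(\tfrac14x,\ \tfrac18(x+\theta)\big).
\end{equation}

\begin{lem}\label{three}
Suppose that $\ell_1\le\kappa$ and $v_3\le\mathsf f(x)$, where $\mathsf f$ is non-decreasing with Lipschitz constant at most $\frac14$. Put $x_0=\frac14(1-\ell_3)$. Then
\[
E\le\mathsf f(x_0)\qquad\text{or}\qquad\kappa+E\le\tfrac12(1-\ell_3)+v_3.
\]
\end{lem}

\begin{proof}
By \eqref{MV} we have $v_1,v_2\le x/2$. Apply \eqref{HU} to $F_1$ and $F_2$. If the first bound holds for both, we get the second conclusion. If the second bound holds for both, then $v_1+v_2\le x-\frac23(x-x_0)_+$, so $E\le\mathsf f(x_0)$. Otherwise the first holds for $F_i$ and the second for $F_j$, where $\{i,j\}=\{1,2\}$. Then
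\[
E\le\tfrac12(\ell_i-\kappa)-\tfrac13(x-\tfrac12\ell_j)_++\mathsf f(x)\le\tfrac12(\ell_i-\kappa)+\mathsf f(\tfrac12\ell_j).
\]
This is at most $\mathsf f(x_0)$, since $\frac12\ell_j-x_0=\frac14(\ell_j-\ell_i)\le\frac14(\kappa-\ell_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{means}]
As $\eps$ is arbitrary here, a loss of $T^{O(\eps)}$ is allowed. The case $N\le2y$ is then trivial. For larger $N$ we use \eqref{identity}, dyadic decomposition and Mellin inversion. This reduces the problem to products of pieces of total length $\asymp N$, with $U$ increased by $T^\eps$. Let $F_3$ be the piece at which the partial product of the lengths first exceeds $\sqrt N$. Let $F_1,F_2$ be the products on either side of it, so that $\ell_2\le\ell_1\le\frac12$.

\emph{Parts (1) and (2).} If $\ell_1>\kappa$, then \eqref{MV} for $F_1$ and $F_2F_3$ gives $\kappa+E\le\frac12$. The second conclusion of Lemma \ref{three} gives the same, as $v_3\le\ell_3/2$ trivially. So by \eqref{MO} we may assume that
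\begin{equation}\label{Ebound}
E\le\min\big(\tfrac1{16}(1-\ell_3),\ \tfrac1{32}(1-\ell_3)+\tfrac18\theta\big).
\end{equation}
This proves (1). For (2), increase $C$ if necessary so that $C^2\ge N^{11/25}$. We must show that $E\le\frac1{25}$. This follows from \eqref{Ebound} if $\ell_3\ge\frac9{25}$ or $\theta\le\frac7{100}+\frac14\ell_3$. Otherwise $\kappa\ge\frac{51}{100}+\frac14\ell_3$ and $\ell_3<\frac9{25}$, and \eqref{MV} for $F_1$ and $F_2F_3$ gives
\[
2E\le\big(\tfrac12(1+\ell_3)-\kappa\big)_+\le\big(\tfrac14\ell_3-\tfrac1{100}\big)_+\le\tfrac2{25}.
\]

\emph{Part (3).} Increase $U$ so that $CU\asymp\sqrt N$. Then $\kappa=1-\theta\ge\frac12$ and $N^\kappa\asymp C\sqrt N$, so we again need $E\le\frac1{25}$. By \eqref{MV},
\[
v_1,v_2\le\tfrac12x,\qquad v_1+v_3\le\tfrac12x+\tfrac12(\theta-\ell_2)_+.
\]
We may therefore assume that $\theta>\ell_2+\frac2{25}$. If the first bound in \eqref{GM} holds for $F_2$, then $E\le0$. So we may also assume that
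\[
v_2\le\tfrac14(x+\psi_2),\qquad\psi_2:=\max\big(\tfrac25\ell_2,\ \tfrac35\ell_2-\tfrac2{25}\big).
\]
If $\ell_2\le\frac25$, then \eqref{MO} gives $E\le\frac14\psi_2\le\frac1{25}$.

Now let $\ell_2>\frac25$. Then $\psi_2=\frac35\ell_2-\frac2{25}$, $\ell_3\le1-2\ell_2<\frac15$ and $\theta>\frac{12}{25}$, so $\psi(2\ell_3)=\frac45\ell_3$. Apply \eqref{GM} to $F_3^2$. In the first case $v_3\le\frac14(x+2\ell_3-\theta)$, and
\[
4E\le\psi_2+2\ell_3-\theta\le\tfrac{36}{25}-\tfrac{17}5\ell_2\le\tfrac2{25}.
\]
In the second case $v_3\le\frac18(x+\frac45\ell_3)$. The average of our two bounds for $v_2$ is $\frac18(3x+\psi_2)$, so
\[
8E\le\psi_2+\tfrac45\ell_3\le\tfrac{18}{25}-\ell_2\le\tfrac8{25}.\qedhere
\]
\end{proof}

By Littlewood's argument (see \cite[Chapter XIV]{Ti}), Theorem \ref{qrh} implies that for non-principal $\chi\bmod q$ and $q,|t|\le T^{O(1)}$,
\begin{equation}\label{littlewood}
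L(\tfrac9{10}+it,\chi)\ll T^{o(1)},\qquad L(\sigma+it,\chi)\ll\LL_2\quad(\sigma\ge1).
\end{equation}

\begin{lem}\label{nine}
If $F_1$ and $F_2$ have length at most $C^2$, then
\[
\sum_{1<q\le C}\ \sumchi\int_{|t|\le2T^\eps}|F_1F_2F_3|\,dt\ll T^{O(\eps)}\big(C^2N^{1/36}+C^{2/5}N^{2/5}\big).
\]
\end{lem}

\begin{proof}
Here $\ell_1\le\kappa$, and $\theta=0$ up to the suppressed error. Moving the Mellin integral for $F_3$ to the line $9/10$ and using \eqref{littlewood} gives $v_3\le\frac25\ell_3$. Since $\ell_3\ge1-2\kappa$, the second conclusion of Lemma \ref{three} then yields $\kappa+E\le\frac25+\frac15\kappa$.

By \eqref{MO}, and by \eqref{HU} for $F_3^4$, we may take
\[
\mathsf f(x)=\min\Big(\frac x8,\ \max\Big(\frac{x+4\ell_3-\kappa}8,\ \frac{x+4\ell_3}{24}\Big)\Big).
\]
If $x_0\le\frac29$, then $\mathsf f(x_0)\le\frac1{36}$. If $x_0>\frac29$, then $\ell_3<\frac19$, so $x_0+4\ell_3<\frac23$. Also $\kappa\ge\ell_1\ge2x_0>\frac49$, so again $\mathsf f(x_0)\le\frac1{36}$.
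\end{proof}

\subsection{Removing the logarithms}

The next lemma is a form of the large sieve for sifted sequences, due to Bombieri, Davenport and Selberg; see \cite{Bo,Ga}.

\begin{lem}\label{sifted}
If $c_n$ is supported on integers with $n^\flat=1$, then the left side of \eqref{hybrid} is $\ll(\log z)^{-1}\sum_n(n+C^2z^2U)|c_n|^2$.
\end{lem}

\begin{proof}
Let $r\le z$ be squarefree and coprime to $q$, and let $\chi'\bmod qr$ be induced by the primitive character $\chi\bmod q$. Write $\mathfrak g$ for the Gauss sum. For $(n,r)=1$ we have
\[
\sum_{j\bmod qr}\overline{\chi'}(j)e^{2\pi ijn/qr}=\mu(r)\bar\chi(r)\mathfrak g(\bar\chi)\chi(n).
\]
Restrict $n$ to an interval of length $K$. Orthogonality and the additive large sieve give
\[
\sum_{q\le C}\frac q{\varphi(q)}\sum_{\substack{r\le z\\(r,q)=1}}\frac{\mu^2(r)}{\varphi(r)}\ \sumchi\Big|\sum_nc_n\chi(n)\Big|^2\ll(K+C^2z^2)\sum_n|c_n|^2.
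\]
The weight attached to each $q$ is at least $\log z$. Now apply Gallagher's inequality $\int_{-U}^U|\sum c_nn^{-it}|^2dt\ll U^2\int_0^\infty|\sum_{x<n\le xe^{1/U}}c_n|^2\,dx/x$ to the sequences $c_n\chi(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{logfree}]
The case $N_0\le y$ is trivial, so we may use \eqref{identity}. Decompose each of its $k$ variables dyadically. Then gather the dyadic lengths into $O_\eps(1)$ runs, each contained in an interval $[K,KT^{\eps^2}]$. A choice of runs gives a product $G_1\cdots G_k$ of Dirichlet polynomials on the line $\Re s=1$, where $G_i$ is supported in $[K_i/2,2K_iT^{\eps^2}]$.

Keep only the choices that can contribute to $D$. Their supports lie in $[N_0T^{-6\eps},T^5]$. Fourier inversion removes $f$ at the cost of a bounded factor, a negligible error, and a shift of $t$ by at most $T^\eps$. So it suffices to bound the $L^1$ norm of each of these $O_\eps(1)$ products over $1<q\le C$, $|t|\le2T^\eps$.

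Put $Q=C^2T^{3\eps}$. Let $j$ be the least index with $K_1\cdots K_j\ge Q$, or let $j=k$ if there is none.

Suppose first that $K_{j+1}\cdots K_k<Q$. Split the $G_i$ into pieces and take $F_3$ from $G_j$. Lemma \ref{nine} applies with $CT^{5\eps}$ in place of $C$. Passing from the line $\frac12$ to the line $1$ divides the bound by $\sqrt N$, and we get
\[
T^{O(\eps)}\Big(C^2N_0^{-17/36}+\big(C^2N_0^{-1/2}\big)^{1/5}\Big)\ll1+T^{O(\eps)}C^2N_0^{-17/36}.
\]

Now suppose that $K_{j+1}\cdots K_k\ge Q$. Then both $\LL^{-1}G_1\cdots G_j$ and $G_{j+1}\cdots G_k$ have the form $\sum\alpha_n\chi(n)n^{-1-it}$, where $\alpha_n\ll d(n)^{2k}$ is supported on $n\in\mathcal N$ with $Q\ll n\le T^5$. By Lemma \ref{sifted} the terms with $n^\flat=1$ have squared $L^2$ norm
\[
\ll\frac1{\log z}\prod_{z<p\le T^5}\Big(1+\frac{O_k(1)}p\Big)\ll\frac{\LL_2^B}\LL.
\]
All other terms have $n^\flat>y$. By \eqref{hybrid} and Rankin's trick, their squared $L^2$ norm is
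\[
\ll\sum_{n\le T^5}\frac{d(n)^{4k}}n\Big(\frac{n^\flat}y\Big)^{1/\log z}\ll e^{-\eps\LL_2^2}\LL^{O_k(1)}\ll\frac1\LL.
\]
Cauchy--Schwarz now bounds the $L^1$ norm of $G_1\cdots G_k$ by $O(\LL_2^B)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{proof}[Proof of Proposition \ref{blocks}]
Part (1) is Lemma \ref{kuzblock} with $n=1$. Indeed the Kloosterman terms are $O(1)$ by Propositions \ref{Bplus} and \ref{Bminus}, and $1/\zeta(1+2it)\ll\LL$ on the support of $h$.

For (2) and (3) we sum Lemma \ref{kuzblock} against $\Lambda(n)\Phi(n)n^{-1/2}$. There is no diagonal term. For $n=p^k$ we have $d_{it}(n)=n^{it}+n^{-it}+O(k-1)$. So by Proposition \ref{means}(1) with $C=1$, the Eisenstein term is
\[
\ll T^{o(1)}(P^{1/2}+XP^{1/16})\ll T^{2-\delta}.
\]

In the Kloosterman term, replace $\BB^\pm$ by the approximations of Propositions \ref{Bplus} and \ref{Bminus}. These are $O(x)$ and restrict the sum to $c\le\sqrt n$. For $(n,c)=1$, expansion in characters gives
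\begin{equation}\label{expansion}
S(1,\pm n;c)=\frac1{\varphi(c)}\sum_{qr=c}\mu^2(r)\sumchi\bar\chi(r)^2\mathfrak g(\bar\chi)^2\chi(\pm n).
\end{equation}
Both sides are $O(c)$ for every $n$. Using \eqref{expansion} also when $(n,c)>1$ therefore costs only $\sum_{p^k\le P}\log p\sum_{c\le T^2,\ p\mid c}c^{-1}\ll\LL^3$.

\medskip
\emph{The same-sign term.} If $X\Delta\ge T^\eps\sqrt P$, this term is negligible. In general we localize to $n\asymp N$ and apply Proposition \ref{Bplus} with $Y=4\pi\sqrt N/c$. Since $q/(c\varphi(c))\ll\LL/(qr^2)$, the term is
\begin{equation}\label{plusterm}
\ll T^{o(1)}\max_{N\le2P}\ \max_{1\le C\le\sqrt N}\frac1C\,\II\Big(C,\frac{16\pi\sqrt N}C,N\Big)\ll T^{o(1)}P^{27/50},
\end{equation}
by Proposition \ref{means}(3). This proves (2).

\medskip
\emph{The opposite-sign term: the principal character.} This term is
\[
\sum_n\frac{\Lambda(n)\Phi(n)}n\sum_cS(1,-n;c)\,w\Big(\frac{4\pi\sqrt n}c\Big).
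\]
The part $q=1$ of \eqref{expansion} is $\mu^2(c)/\varphi(c)$. The resulting sum over $c$ vanishes if $4\pi\sqrt n<X$. Otherwise it equals $\widetilde w(0)+O(X^2(X/\sqrt n)^{1/3})$, by partial summation from
\[
\sum_{c\le Y}\frac{\mu^2(c)}{\varphi(c)}=\log Y+\text{const}+O(Y^{-1/3}).
\]
By Mertens' estimate and Proposition \ref{Bminus}, the total contribution of $q=1$ is
\[
I(h)\LL\int_1^\infty\widehat\phi+O\big(X^2(1+|\log(X/T)|)\big).
\]

\medskip
\emph{The opposite-sign term: the other characters.} Write $\widehat\phi$ as a finite sum of smooth functions $f_0$, each supported in a subinterval of $(-\eta,\eta)$ of length $\eps/2$. Fix one. It restricts $n$ to an interval $[N_0,N_0T^\eps]$ with $N_0\le P$, and hence restricts $q$ to
\[
q\le C:=4\pi T^{\eps/2}\sqrt{N_0}/X.
\]
We may assume that $C\ge2$, so that $N_0\gg X^2T^{-\eps}\ge T^{3\eps}$.

Apply Mellin inversion to $w$ on the line $s=-1/\LL+i\tau$. Define $D$ as in Proposition \ref{logfree}, with $f(v)=e^vf_0(v)$. The contribution of $q>1$ is then $\ll\LL_2\mathcal R$, where
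\[
\mathcal R=\sum_{1<q\le C}\ \sumchi\int_\R|\widetilde w(s)Z(s,\chi)D(\tau/2,\chi)|\,d\tau,\qquad Z(s,\chi)=\sum_r\frac{\mu^2(r)\bar\chi(r)^2}{\varphi(r)}r^s.
\]
Integration by parts gives
\[
\widetilde w(s)\ll_AX^2(1+|\tau|)^{-1}(1+\Delta|\tau|/X)^{-A}.
\]
Comparing Euler products gives $Z(s,\chi)\ll|L(1-s,\bar\chi^2)|\ll\LL$. We split $\mathcal R$ into three parts.

(a) \emph{The range $|\tau|>T^\eps$.} This is negligible if $\Delta=X$. In general $|\tau|>T^2$ is negligible. We apply Proposition \ref{means}(2) to dyadic ranges of $\tau$ and $n$, and get
\[
T^{o(1)}X^2\big(T^{-\eps}+N_0^{-1/50}+C^2N_0^{-23/50}\big)\ll X^2+T^{O(\eps)}P^{27/50}.
\]

(b) \emph{Non-real $\chi$ and $|\tau|\le T^\eps$.} Here $\bar\chi^2$ is non-principal, so $Z\ll\LL_2$ by \eqref{littlewood}. Proposition \ref{logfree} gives
\[
X^2\LL_2\big(\LL_2^B+T^{O(\eps)}C^2N_0^{-17/36}\big)\ll X^2\LL_2^{B+1}+T^{O(\eps)}P^{19/36}.
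\]

(c) \emph{Real $\chi$ and $|\tau|\le T^\eps$.} If $X\le T^{1-\eps}$, we argue as in (b) with $Z\ll\LL$ and get $T^{2-\delta}+T^{O(\eps)}P^{19/36}$. If $X>T^{1-\eps}$, then $N_0\ge T$, and $C\le N_0^{1/4}$ because $\eta<2$. By \cite[Theorem 3]{HB3}, for $\frac12\le\sigma\le1$ the $L$-functions of the real primitive characters of conductor at most $C$ have altogether
\[
\ll(CU)^\eps\,C^{3(1-\sigma)/(2-\sigma)}\,U^{(3-2\sigma)/(2-\sigma)}
\]
zeros $\beta+i\gamma$ with $\beta\ge\sigma$ and $|\gamma|\le U$. In the explicit formula for $D(t,\chi)$, such a zero contributes $\ll_A\LL N_0^{\beta-1}(1+|\gamma-t|)^{-A}$. By Theorem \ref{qrh}, for $|t|\le T^\eps$ we obtain
\[
\sum_{\chi\text{ real}}|D(t,\chi)|\ll T^{O(\eps)}\max_{1/2\le\sigma\le7/8}(C^3/N_0)^{1-\sigma}\ll T^{O(\eps)-1/32}.
\]
So in this case the contribution is $O(X^2)$. This proves (3).

\medskip
\emph{The conditional bounds.} Assume the Riemann Hypothesis for Dirichlet $L$-functions. For parameters of size $T^{O(1)}$ the explicit formula gives
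\[
\PP_N(t,\chi)\ll T^{o(1)}+\mathbf 1_{q=1}N^{1/2}(1+|t|)^{-2}.
\]
Thus $\II(C,U,N)\ll T^{o(1)}(N^{1/2}+C^2U)$, and \eqref{plusterm} becomes $T^{o(1)}P^{1/2}$. Also $D(t,\chi)\ll T^{o(1)}N_0^{-1/2}$ for $q>1$, so $\mathcal R\ll T^{o(1)}X^2C^2N_0^{-1/2}\ll T^{O(\eps)}P^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{target} is now established. We have $I(h_T)\asymp T^2$. The bound $\sum_{t_u\le Z}\omega_u\ll Z^2$ shows that the error term in Lemma \ref{explicit} averages to $O(1/\LL)$. For $\MM_1$ the theorem follows from parts (1) and (2) of Lemma \ref{target}.

Each range claimed for $\MM_1^\pm$ lies within the corresponding range for $\MM_1$, since $2-\frac4{25M+27}\ge\frac{25}{13}>\frac{36}{19}$ for $M\ge1$. Detecting the parity by $\frac12(1\pm\varepsilon_u)$, we find that
\begin{align*}
\mathcal D_1(\MM_1^\pm;\phi,T)&=\widehat\phi(0)+\frac{\phi(0)}2-\frac1\LL\cdot\frac{\Sigma^+(h_T)\pm\Sigma^-(h_T)}{\Omega^+(h_T)\pm\Omega^-(h_T)}+O\Big(\frac1\LL\Big)\\
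&=\widehat\phi(0)+\frac{\phi(0)}2\mp\int_1^\infty\widehat\phi+O\Big(\frac{\LL_2^B}\LL\Big).
\end{align*}
This agrees with \eqref{predictions}.
\end{proof}

\end{document}
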